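\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setup}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\textbf{Nef and bad anticanonical divisors on rationally connected threefolds: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie described the smooth projective rationally connected threefolds whose anticanonical divisor is nef but not semi-ample. We give a short proof of both main theorems of that work.
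\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold with $-K_X$ nef. Cao and H\"oring \cite{CH} proved that the universal cover of $X$ splits into factors with trivial canonical class and a rationally connected factor. This directs attention to rationally connected manifolds. In dimension three, these were studied by Bauer and Peternell through the nef reduction. It follows from \cite[Theorem 2.1]{BP} that $-K_X$ then fails to be semi-ample exactly when its nef dimension is $n(-K_X)=3$ and its numerical dimension is $\nu(-K_X)=2$. In this situation $-K_X$ is called bad.

Xie \cite{Xie} described these threefolds in two theorems, according to whether or not $|-K_X|$ has a fixed part. The purpose of this paper is to give a simpler proof of both. The first is a classification.

\begin{thm}[{\cite[Theorem 1.1]{Xie}}]\label{mainmobile}
Let $X$ be a smooth projective rationally connected threefold such that $-K_X$ is nef, $n(-K_X)=3$ and $\nu(-K_X)=2$. If $|-K_X|$ has no fixed part, then $-K_X$ is divisible by $2$ in $\operatorname{Pic}(X)$ and one of the following holds.
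\begin{enumerate}[label=\normalfont(\arabic*)]
\item There is a del Pezzo fibration $X\to\PP^1$ with general fiber $\PP^1\times\PP^1$, and $X$ is a member of $|\cO_{\PP(\cE)}(2)+4G|$, where $\cE=\cO_{\PP^1}^{\oplus2}\oplus\cO_{\PP^1}(-1)^{\oplus2}$ and $G$ is a fiber of $\PP(\cE)\to\PP^1$.
\item $X=\PP(\cE)$ for a nef bundle $\cE$ of rank $2$ on a smooth rational surface $Y$ with $-K_Y$ nef. Here $c_1(\cE)=-K_Y$, $c_2(\cE)=K_Y^2$, and there is an exact sequence
\begin{equation}\label{ext}
0\to\cO_Y\to\cE\to\cI_Z\otimes\cO_Y(-K_Y)\to0
\end{equation}
with $Z\subset Y$ a finite subscheme of length $K_Y^2$.
\item $X=\Bl_p(Y)$, where $Y$ is a smooth almost del Pezzo threefold of degree $1$ and $p$ is not the base point of $|-\frac12K_Y|$.
\end{enumerate}
Conversely, a threefold $X$ as in {\rm(1)}, {\rm(2)} or {\rm(3)} has $-K_X$ nef, divisible by $2$ and not semi-ample under the respective condition:
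\begin{enumerate}[label=\normalfont(\arabic*')]
\item $X$ is very general in its linear system;
\item $Z$ consists of $K_Y^2>0$ very general points, or $K_Y^2=0$ and $-K_Y$ is not semi-ample;
\item $p$ is a very general point of $Y$.
\end{enumerate}
\end{thm}

Conditions (2') and (3') spell out what is called sufficiently general position in \cite{Xie}. When $K_Y^2=0$ the scheme $Z$ is empty and the generality has to bear on $Y$. The condition given above is then also necessary (Remark \ref{degreezero}).

The second theorem is the starting point of the further classification in \cite{XieII}.

\begin{thm}[{\cite[Theorem 1.2]{Xie}}]\label{mainfixed}
Let $X$ be a smooth projective rationally connected threefold such that $-K_X$ is nef, $n(-K_X)=3$ and $\nu(-K_X)=2$. If $|-K_X|$ has a non-zero fixed part, then finitely many flops lead from $X$ to a smooth threefold $X'$ on which both $-K_{X'}$ and the mobile part $|M'|$ of $|-K_{X'}|$ are nef. On any such $X'$ we have $M'^2=0$, and $|M'|$ is base-point-free and induces a fibration $f\colon X'\to\PP^1$.
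\end{thm}

Let us outline the proof. One has $|-K_X|=A+|mH|$, where $A$ is the fixed part, $|H|$ is a pencil and $m\geq2$. After some flops $H$ is nef, and the difficulty of Theorem \ref{mainfixed} lies in the following statement.

\begin{prop}\label{key}
With this notation, if $H$ is nef and $|H|$ has a base point, then $A=0$.
\end{prop}

The only earlier proof that we know is the one in \cite[Section 4]{Xie}. It runs a minimal model program on surfaces and uses the classification of surfaces with nef anticanonical divisor to show that $A$ and a general member of $|H|$ are smooth elliptic ruled surfaces. It then goes through the extremal contractions of $X$, follows a chain of them down to a threefold without fixed part, and finds a contradiction with the list in Theorem \ref{mainmobile}.

Our proof needs none of these steps, and it is independent of Theorem \ref{mainmobile}. We assume $A\neq0$ and resolve the generic member of the pencil. If the resulting surface is regular, Riemann--Roch produces a moving family of $K_X$-trivial curves, against $n(-K_X)=3$. If it is irregular, the base locus of the pencil provides a section of its ruling. Then $X$ dominates a base curve of positive genus, against rational connectedness.

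We keep several ingredients from earlier work, and reprove them. The decomposition $A+|mH|$, the flops, and the use of the Hodge index theorem on a resolved member of $|H|$ are taken from \cite{Xie}. The first and last of these build on \cite[Section 7]{BP}. For Theorem \ref{mainmobile} we follow the division by extremal contractions in \cite{Xie}, which parallels that of Jahnke and Peternell \cite{JP}. We shorten it by finding $m=2$ at the outset from Riemann--Roch. For the converse we restrict to an elliptic base curve, as Lesieutre and Ottem \cite[Section 2]{LO} do for the blow-up of $\PP^3$ in eight points.

\section{Preliminaries}

\begin{nota}
{\rm We work over $\CC$ unless another field is named. Projective bundles parametrize quotient lines, and $\xi$ denotes the tautological class. For a nef divisor $L$, the number $\nu(L)$ is the largest $k$ with $L^k\not\equiv0$. The equality $n(L)=\dim X$ means that $X$ is not covered by curves of $L$-degree zero, which we call $L$-trivial. An almost del Pezzo threefold of degree $1$ is a threefold $Y$ with $-K_Y\sim2H_Y$, where $H_Y$ is nef and $H_Y^3=1$.}
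\end{nota}

Besides the cone and contraction theorems and basic surface theory, we use the following standard results.

\begin{thm}\label{standard}
Let $X$ be a smooth projective threefold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item {\rm\cite{Kaw}} If $N$ is nef and $\nu(N)\geq2$, then $H^1(X,\cO_X(-N))=0$.
\item {\rm\cite[Theorems 3.3 and 3.5]{Mori}} The contraction of a $K_X$-negative extremal ray is not small. If $\rho(X)\geq2$ and $-K_X\sim2H$, it is one of the following: a fibration over a smooth curve whose fibers are embedded by $H$ as irreducible quadrics in $\PP^3$, the general one being smooth; a $\PP^1$-bundle over a smooth surface; the blow-up of a point on a smooth threefold.
\item {\rm\cite[Theorem 2.4]{Kol}, \cite[Corollary 6.19]{KM}} Let $D$ be an effective divisor. A small extremal contraction which is $K_X$-trivial and $D$-negative has a $D$-flop, and the flopped threefold is smooth and projective. Every sequence of $D$-flops is finite.
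\item {\rm\cite[Section 2]{JP}} If $X$ is almost del Pezzo of degree $1$, then $|-\frac12K_X|$ has dimension $2$ and exactly one base point.
\end{enumerate}
\end{thm}

\begin{set}\label{setup}
$X$ is a smooth projective rationally connected threefold, and $L=-K_X$ is nef with $n(L)=3$ and $\nu(L)=2$.
\end{set}

\begin{lem}\label{pencil}
In Setup \ref{setup} we have $|L|=A+|mH|$, where $A$ is the fixed part, $m\geq2$, and $|H|$ is a pencil without fixed part whose general member is a prime divisor. Moreover $h^0(X,H)=2$ and $L^2\cdot H=L\cdot H^2=0$.
\end{lem}

\begin{proof}
Since $L^3=0$ and $\chi(\cO_X)=1$, Riemann--Roch gives $\chi(L)=3$. By Serre duality and Theorem \ref{standard}(a), $h^2(L)=h^1(-2L)=0$. Hence $h^0(L)\geq3$.

Write $|L|=A+|M|$ with $|M|$ the mobile part. The classes $A\cdot M$ and $M^2$ are represented by effective $1$-cycles and $L$ is nef, so
\[
0=L^3\geq L^2\cdot M\geq L\cdot M^2\geq0 .
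\]
Suppose that the map $\phi$ defined by $|M|$ has an image of dimension at least $2$. Then the members of $|M|$ through a general point $x$ have no common component. Two general ones therefore meet in a $1$-cycle of class $M^2$ passing through $x$. All its components are $L$-trivial, which contradicts $n(L)=3$.

So the image of $\phi$ is a curve. By Stein factorization, $\phi$ factors through a rational map onto a smooth curve with irreducible general fiber. This curve is $\PP^1$ because $X$ is rationally connected. Let $H$ be the class of a fiber. Then $M\sim mH$ for some $m$, and all sections of $M$ come from $H^0(\PP^1,\cO(m))$. Thus $3\leq h^0(mH)\leq m+1$, and $m\geq2$. Finally $m\dim|H|\leq\dim|mH|\leq m$, so $h^0(H)=2$.
\end{proof}

The next lemma serves for all three parts of the converse in Theorem \ref{mainmobile}.

\begin{lem}\label{criterion}
Let $X$ be a smooth projective threefold with $-K_X\sim2H$. Assume that two members of $|H|$ intersect in a smooth irreducible curve $B$, and that $\cO_B(H)$ has degree $0$ and is not torsion. Then $-K_X$ is nef and not semi-ample.
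\end{lem}

\begin{proof}
A curve other than $B$ is not contained in both members, so it has non-negative degree against $H$. As $H\cdot B=0$, the divisor $H$ is nef. No positive multiple of $\cO_B(H)$ has a non-zero section, so $H$ is not semi-ample.
\end{proof}

We also need the usual adjunction formula for a possibly non-normal surface.

\begin{lem}\label{conductor}
Let $F$ be a geometrically integral projective Gorenstein surface over a field of characteristic $0$, and let $\pi\colon S\to F$ be the minimal resolution of its normalization. There is an effective divisor $E$ with $K_S+E\sim\pi^*K_F$ and the following property: if $\Gamma\subset S$ is a smooth geometrically irreducible curve of positive genus not contained in $E$, then $\pi$ maps $\Gamma$ birationally onto a curve.
\end{lem}

\begin{proof}
On the normalization $\overline F$, the pullback of $K_F$ is $K_{\overline F}+D$, where $D\geq0$ is the conductor divisor. The map $\overline F\to F$ is an isomorphism at the generic point of any curve not contained in $D$. Write $K_S+E\sim\pi^*K_F$, where $E$ pushes forward to $D$. By minimality $K_S$, hence $-E$, is nef over $\overline F$. The negativity lemma \cite[Lemma 3.39]{KM} gives $E\geq0$.

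If $\Gamma$ were contracted, we would have $\Gamma^2<0$ and $K_S\cdot\Gamma=-E\cdot\Gamma\leq0$, so $\Gamma$ would have genus $0$. Thus $\Gamma$ maps birationally onto a curve of $\overline F$, and this curve is not contained in $D$.
\end{proof}

\section{Anticanonical system without fixed part}

In this section we prove Theorem \ref{mainmobile}.

\begin{set}\label{setupmobile}
$X$ is as in Setup \ref{setup}, and $A=0$ in Lemma \ref{pencil}. Thus $-K_X\sim mH$, the divisor $H$ is nef, and $H^3=0$.
\end{set}

\begin{lem}\label{indextwo}
In Setup \ref{setupmobile} we have $m=2$ and $\chi(H)=2$.
\end{lem}

\begin{proof}
As $K_X\sim-mH$ and $H^3=0$, Riemann--Roch shows that $k\mapsto\chi(kH)$ is an affine function. Its values at $0$ and $-m$ are $\chi(\cO_X)=1$ and $\chi(K_X)=-1$. Hence $\chi(H)=1+2/m$. This is an integer and $m\geq2$, so $m=2$.
\end{proof}

The nef divisor $-K_X$ is neither ample nor numerically trivial. So $\rho(X)\geq2$, and there is a $K_X$-negative extremal contraction $\varphi\colon X\to Y$, with $Y$ rationally connected. We treat the three possibilities of Theorem \ref{standard}(b) in turn.

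\subsection{Del Pezzo fibrations}

\begin{prop}
In Setup \ref{setupmobile}, if $\dim Y=1$, then $X$ is as in Theorem \ref{mainmobile}{\rm(1)}.
\end{prop}

\begin{proof}
We have $Y=\PP^1$, and $H$ embeds each fiber as a quadric in $\PP^3$. So $\cE=\varphi_*\cO_X(H)$ is a bundle of rank $4$, the higher direct images vanish, and $X$ embeds in $\PP(\cE)$ as a member of some $|2\xi+bG|$, with $\xi|_X=H$. From $\chi(\cE)=\chi(H)=2$ we get $\deg\cE=-2$. Then $K_{\PP(\cE)}\sim-4\xi-4G$, and adjunction gives $b=4$.

If $\cE$ had a summand of positive degree, then $H\sim D+G|_X$ with $D$ effective and non-zero. As $h^0(H)=2$, the divisor $D$ would be fixed in $|H|$. So all summands have degree at most $0$. Exactly two are trivial, since $h^0(\cE)=2$. The other two have negative degrees with sum $-2$, so both are $\cO_{\PP^1}(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmobile} (1')]
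The divisor $2\xi+4G$ is very ample, so $X$ is smooth and irreducible, and $-K_X\sim2\xi|_X$ by adjunction. The two trivial summands of $\cE$ give two members of $|\xi|$, which intersect in
\[
Q=\PP(\cO_{\PP^1}(-1)^{\oplus2})\simeq\PP^1\times\PP^1 .
\]
On $Q$, the classes $G$, $\xi$ and $2\xi+4G$ have bidegrees $(1,0)$, $(-1,1)$ and $(2,2)$. Every section of $\cO_Q(2,2)$ extends to $\PP(\cE)$, because $\Sym^2(\cO_{\PP^1}(-1)^{\oplus2})$ is a direct summand of $\Sym^2\cE$. Hence $B=X\cap Q$ is a very general curve of bidegree $(2,2)$, and $\cO_B(\xi)=\cO_B(-1,1)$ has degree $0$.

For each $r\geq1$, the triviality of $\cO_B(-r,r)$ is a closed condition on the smooth curves $B$ of bidegree $(2,2)$. It does not always hold: two line bundles of degree $2$ on an elliptic curve, with non-torsion difference, embed it in $Q$ with bidegree $(2,2)$. So $\cO_B(\xi)$ is not torsion for very general $B$, and Lemma \ref{criterion} applies.
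\end{proof}

\subsection{Conic bundles}

\begin{prop}
In Setup \ref{setupmobile}, if $\dim Y=2$, then $X$ is as in Theorem \ref{mainmobile}{\rm(2)}.
\end{prop}

\begin{proof}
The surface $Y$ is smooth and rational, and $H$ has degree $1$ on the fibers of $\varphi$. So $X=\PP(\cE)$ with $\cE=\varphi_*\cO_X(H)$ and $\xi=H$. In particular $\cE$ is nef. The formula $K_X\sim-2\xi+\varphi^*(K_Y+\det\cE)$ gives $-K_Y\sim\det\cE$, which is therefore nef. Moreover $c_1(\cE)^2-c_2(\cE)=H^3=0$.

A prime member of $|H|$ dominates $Y$, so it does not contain the preimage of a curve. The corresponding section of $\cE$ thus vanishes on a finite scheme $Z$, of length $c_2(\cE)$. Its Koszul complex is \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmobile} (2')]
Put $d=K_Y^2$. We have $-K_X\sim2\xi$. The section of $\cE$ in \eqref{ext} defines a member $F\simeq\Bl_Z(Y)$ of $|\xi|$, and $\xi|_F\sim-K_F$ by adjunction. If $d=0$, then $F\simeq Y$, so the nef divisor $\xi$ is not semi-ample.

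Let $d>0$. Then $|-K_Y|$ has dimension $d$, and its general member is a smooth elliptic curve \cite{Dem}. The tuples $(\Delta,p_1,\dots,p_d)$, with $\Delta\in|-K_Y|$ smooth and $p_i\in\Delta$, form an irreducible variety $I$ of dimension $2d$. The degree $0$ line bundle
\[
N=\cO_\Delta(-K_Y)\otimes\cO_\Delta(-p_1-\dots-p_d)
\]
is torsion only on a countable union of proper closed subsets of $I$. If the $p_i$ are distinct and $N$ is non-trivial, then $\Delta$ is the only anticanonical curve through them. So $I\to Y^d$ is generically finite, hence dominant. A very general $Z$ therefore lies on a smooth $\Delta$ for which $N$ is not torsion.

The strict transform $B\subset F$ of $\Delta$ belongs to $|-K_F|$, and $\cO_B(\xi)\simeq N$. Since $H^1(X,\cO_X)=0$, the curve $B$ is cut out on $F$ by a second member of $|\xi|$. Lemma \ref{criterion} applies.
\end{proof}

\begin{rem}\label{degreezero}
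{\rm For $d=0$ the sequence \eqref{ext} splits, because $H^1(Y,K_Y)=0$. So $\cE=\cO_Y\oplus\cO_Y(-K_Y)$, and $-K_X$ is semi-ample as soon as $-K_Y$ is.}
\end{rem}

\subsection{Birational contractions}

\begin{prop}
In Setup \ref{setupmobile}, if $\varphi$ is birational, then $X$ is as in Theorem \ref{mainmobile}{\rm(3)}.
\end{prop}

\begin{proof}
The map $\varphi$ is the blow-up of a point $p$ on a smooth threefold $Y$. Let $P$ be the exceptional divisor and $H_Y=\varphi_*H$. Then $-K_Y\sim2H_Y$ and $\varphi^*H_Y\sim H+P$, so $H_Y^3=H^3+1=1$. For a curve $C\subset Y$ with strict transform $C'$, we have $H_Y\cdot C=(H+P)\cdot C'\geq0$. Thus $Y$ is almost del Pezzo of degree $1$, and $h^0(H_Y)=3$ by Theorem \ref{standard}(d). The sections vanishing at $p$ form the subspace $H^0(X,H)$, of dimension $2$. So $p$ is not a base point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmobile} (3')]
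Write $-K_Y\sim2H_Y$, and let $o$ be the base point of $|H_Y|$. The base scheme is cut out by three sections and is finite, so its length is $H_Y^3=1$. Hence $|H_Y|$ defines a morphism $\Bl_o(Y)\to\PP^2$ with the exceptional divisor as a section. Its general fiber is therefore smooth and connected. This fiber maps isomorphically onto the intersection $B$ of two members of $|H_Y|$. By adjunction $B$ is elliptic, and a third member shows that $\cO_B(H_Y)\simeq\cO_B(o)$.

A very general point $p\in Y$ lies on such a curve $B$, with $\cO_B(o-p)$ not torsion. On $X=\Bl_p(Y)$, with exceptional divisor $P$, we have $-K_X\sim2H$ for $H=\varphi^*H_Y-P$. The two members containing $B$ are smooth and transverse at $p$. So their strict transforms belong to $|H|$ and intersect in the strict transform of $B$, on which $H$ restricts to $\cO_B(o-p)$. Lemma \ref{criterion} applies.
\end{proof}

\section{Anticanonical system with non-empty fixed part}

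We return to Setup \ref{setup}, with $|L|=A+|mH|$ as in Lemma \ref{pencil}.

\subsection{Making the mobile part nef}

\begin{prop}\label{flops}
There is a finite sequence of flops $X\dashrightarrow X'$ such that $X'$ satisfies Setup \ref{setup} and the strict transform of $H$ is nef. The fixed and mobile parts of $|-K_{X'}|$ are the strict transforms of those of $|-K_X|$.
\end{prop}

\begin{proof}
Take $D\in|H|$ and $\epsilon>0$ such that $(X,\epsilon D)$ is klt. If $H$ is not nef, it is negative on some extremal ray $R$ of $\overline{\operatorname{NE}}(X)$. As $K_X\cdot R\leq0$, the ray is $(K_X+\epsilon D)$-negative and can be contracted. The contracted curves lie in the base locus of $|H|$, so the contraction is small. Theorem \ref{standard}(b) then gives $K_X\cdot R=0$.

Let $X^+$ be the $D$-flop. It is smooth by Theorem \ref{standard}(c). The divisors $K_X$ and $K_{X^+}$ have the same pullback to a common resolution, so $X^+$ satisfies Setup \ref{setup}. The two threefolds are isomorphic in codimension one, so the fixed and mobile parts correspond. We repeat this step, and the process stops by Theorem \ref{standard}(c).
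\end{proof}

\subsection{The generic member of the pencil}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $H$ is nef, that $|H|$ has a base point, and that $A\neq0$. Let $s_0,s_1$ be a basis of $H^0(X,H)$. The base scheme $B=\{s_0=s_1=0\}$ is non-empty of pure dimension one. Put $k=\CC(t)$ and consider the generic member of the pencil,
\[
F=\{s_1=ts_0\}\subset X_k .
\]
It is a geometrically integral Gorenstein surface over $k$ with function field $\CC(X)$. The section $s_0$ cuts out the divisor $B_k$ on $F$.

Let $\pi\colon S\to F$ and $E\geq0$ be as in Lemma \ref{conductor}. Define the effective divisors $H_S=\pi^*B_k$ and $A_S=\pi^*(A_k|_F)$. The divisor $H_S$ is non-zero and represents the pullback of $H$, so it is nef. Adjunction gives
\begin{equation}\label{adj}
-K_S\sim A_S+(m-1)H_S+E .
\end{equation}
In particular $S_{\bar k}$ has Kodaira dimension $-\infty$. Let $q=h^1(S,\cO_S)$.

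\medskip
\noindent{\em Step 1. We have $A_S\equiv aH_S$ with $a>0$.}
By Lemma \ref{pencil},
\[
A\cdot H^2+mH^3=L\cdot H^2=0 .
\]
Both terms are non-negative, so both vanish. Expanding $L^2\cdot H=0$ now gives $A^2\cdot H=0$. On $S$ these equalities read
\[
H_S^2=A_S\cdot H_S=A_S^2=0 .
\]
Since $H_S\not\equiv0$, the Hodge index theorem shows that $A_S\equiv aH_S$ for some $a$. By Theorem \ref{standard}(a), $H^1(X,-L)=0$, so the divisor $A+mD\in|L|$ is connected for every $D\in|H|$. Thus $A$ meets every member of the pencil, and hence the generic one. So $A_S\neq0$ and $a>0$.

The pullback of $L$ to $S$ is numerically $(a+m)H_S$. It follows that
\begin{equation}\label{nofamily}
\text{no family of $H_S$-trivial curves covers $S_{\bar k}$.}
\end{equation}
Indeed, such a family would spread out to the general members of $|H|$ and cover $X$ by $L$-trivial curves, whereas $n(L)=3$.

\medskip
\noindent{\em Step 2. The case $q=0$ is impossible.}
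In this case $\chi(\cO_S)=1$, and Riemann--Roch gives
\[
\chi(H_S)+\chi(K_S+H_S)=2\chi(\cO_S)+H_S^2=2 .
\]
By \eqref{adj}, $-(K_S+H_S)\sim A_S+(m-2)H_S+E$, which is effective and non-zero. So none of $K_S+H_S$, $K_S-H_S$ and $-H_S$ has a non-zero section. By Serre duality, $\chi(K_S+H_S)\leq0$ and $\chi(H_S)\leq h^0(H_S)$. Therefore $h^0(H_S)\geq2$.

The mobile part $N$ of $|H_S|$ is thus non-zero, and $0\leq H_S\cdot N\leq H_S^2=0$ because $H_S$ is nef. The members of $|N|$ contradict \eqref{nofamily}.

\medskip
\noindent{\em Step 3. The case $q>0$ is impossible.}
In this case the Albanese fibration of $S_{\bar k}$ is a ruling over a curve of genus $q$. Being canonical, it descends to a morphism $S\to C$ over $k$, with $C$ a smooth projective curve of genus $q$. Let $\ell\simeq\PP^1$ be a general geometric fiber. By \eqref{nofamily}, $H_S\cdot\ell>0$, and so $A_S\cdot\ell>0$ by Step 1. From \eqref{adj} we get
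\[
2=A_S\cdot\ell+(m-1)H_S\cdot\ell+E\cdot\ell .
\]
The first two terms are positive integers and the last is non-negative. Hence $H_S\cdot\ell=1$ and $E\cdot\ell=0$.

So exactly one component $\Gamma$ of $H_S$ dominates $C$. It maps isomorphically onto $C$, and it is not contained in $E$. By Lemma \ref{conductor}, $\pi$ maps $\Gamma$ birationally onto a component of $B_k$. This component is $T_k$ for an irreducible curve $T\subset B$ defined over $\CC$. Thus $T$ has geometric genus $q>0$, and there are inclusions of fields over $\CC$
\[
\CC(T)\subset k(T_k)\simeq k(\Gamma)\simeq k(C)\subset k(S)=\CC(X).
\]
They define a dominant rational map $X\dashrightarrow T$. This is impossible, since $X$ is rationally connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfixed}]
Proposition \ref{flops} provides $X'$. On any such model, write $|-K_{X'}|=A'+|mH'|$ as in Lemma \ref{pencil}. Then $A'\neq0$ and $H'$ is nef, so the pencil $|H'|$ has no base point by Proposition \ref{key}. It defines a morphism $f\colon X'\to\PP^1$ with irreducible general fiber. The mobile part $|M'|=|mH'|=f^*|\cO_{\PP^1}(m)|$ is therefore base-point-free, satisfies $M'^2=0$, and induces $f$.
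\end{proof}

\end{document}
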